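# A SPLITTING PROPERTY FOR GROUPS OF UNITARY OPERATORS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We determine the strongly closed groups of unitary operators in a tensor product $\mathcal M\bar\otimes\mathcal R$ that are normalized by the unitary group of $\mathcal M$, when $\mathcal M$ is a factor not of type I. We also determine the closed group generated by the unitary groups of any family of von Neumann algebras that generates a factor. It follows that a factor and its commutant give rise to a maximal closed subgroup of the unitary group.

## 1. INTRODUCTION

If $\mathcal M$ is a factor, every von Neumann algebra between $\mathcal M\bar\otimes\mathbb CI$ and $\mathcal M\bar\otimes\mathcal R$ has the form $\mathcal M\bar\otimes\mathcal R_0$. Ge [Ge] proved this for finite algebras, and Ge and Kadison [G-K] proved it in general. Later work treats tensor products over a subalgebra [S-Z] and Popa's question on maximal injective subalgebras, now answered for separable $\mathrm{II}_1$ factors [C-M].

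In all of this work the intermediate object is a linear space, so that it can be averaged and sliced. The subject of this note is splitting without linear structure. Our intermediate object is a group of unitary operators.

A group of unitary operators is called *closed* when it is closed in the full unitary group for the strong-operator topology. If $\mathcal A$ is an ultraweakly closed self-adjoint algebra with unit $Z$, then $\mathcal U(\mathcal A)$ is the group of operators $U+I-Z$ with $U$ unitary in $\mathcal A$. Von Neumann algebras are assumed to contain $I$.

**Theorem A.** *Let $\mathcal M$ be a factor not of type I, $\mathcal R$ a von Neumann algebra, and $G$ a closed subgroup of $\mathcal U(\mathcal M\bar\otimes\mathcal R)$ normalized by $\mathcal U(\mathcal M)\otimes I$. There is a unique ultraweakly closed self-adjoint subalgebra $\mathcal R_0$ of $\mathcal R$, with unit $Q$ (possibly $0$), such that*

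(a) *$G$ contains $\mathcal U(\mathcal M\bar\otimes\mathcal R_0)$;*

(b) *each $V$ in $G$ normalizes $\mathcal M\bar\otimes\mathcal R_0$, and $V(I\otimes(I-Q))\in\mathbb CI\bar\otimes\mathcal R$.*

*If $G$ contains $\mathcal U(\mathcal M)\otimes I$, then $Q=I$.*

*Suppose, in addition, that $\mathcal M$ is of type $\mathrm{II}_1$ and that $\mathcal R$ is finite or countably decomposable. Then*

$$G=\mathcal U(\mathcal M\bar\otimes\mathcal R_0)\,(I\otimes K),\qquad K=\{Y: I\otimes Y\in G\}.$$

*The pairs $(\mathcal R_0,K)$ that occur are exactly those in which $K$ is a closed subgroup of $\mathcal U(\mathcal R)$ containing $\mathcal U(\mathcal R_0)$ and normalizing $\mathcal R_0$.*

The splitting theorem for algebras, which we use, is the case in which $G$ is already known to be the unitary group of an algebra. The point of Theorem A is that an arbitrary $G$ produces such an algebra.

Type I must be excluded, because the flip of $\mathcal B(\mathcal H)\bar\otimes\mathcal B(\mathcal H)$ is inner. Theorem G below is the substitute that holds for all infinite-dimensional factors. The product formula can fail when $\mathcal M$ is infinite: a unitary in $\mathcal M\otimes M_3(\mathbb C)$ then interchanges the two summands of $\mathcal M\otimes(\mathbb C\oplus M_2(\mathbb C))$.

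The second result needs no tensor product. It may be regarded as a double commutant theorem for groups. Call a family of von Neumann algebras *connected* when no member is $\mathbb CI$ and the family cannot be divided into two non-empty parts that commute with each other.

**Theorem B.** *Let $\{\mathcal A_a\}$ be a connected family of von Neumann algebras that generates a factor $\mathcal N$, and let $G$ be the closed group generated by the groups $\mathcal U(\mathcal A_a)$. If some $\mathcal A_a$ is isomorphic to neither $\mathbb C^2$ nor $M_2(\mathbb C)$, then $G=\mathcal U(\mathcal N)$. In every case, one of the following holds.*

(1) *$G=\mathcal U(\mathcal N)$.*

(2) *There is an involutory \*-antiautomorphism $\alpha$ of $\mathcal N$ such that $G$ is the closed group generated by the scalars $\mathbb T$ and the operators $e^{iH}$ with $H=H^*=-\alpha(H)$.*

(3) *$G$ is the closure of a directed union of compact groups $\mathbb T\,\pi(K)$. Here either $K=SU(n)$ and $\pi$ is a sum of exterior powers of the standard representation, or $K=\mathrm{Spin}(n)$ and $\pi$ is a sum of spin and trivial representations.*

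Case (2) gives orthogonal and symplectic groups, and case (3) gives the groups of free fermions. Connectedness is not a real restriction. The connected components of any family of non-scalar algebras generating a factor generate commuting factors, and the theorem applies to each component.

The closest earlier results known to us concern matrices. They are Dynkin's determination of the maximal subgroups of the classical groups [Dy], the theorem of J.-L. and R. Brylinski that one entangling gate and the local gates are universal [B-B], and the classification of Lie algebras generated by Pauli matrices [ACEB]. Kadison [Ka] found the norm-closed normal subgroups of the unitary group of a factor. An analogue of the first assertion of Theorem B, for full groups of equivalence relations, is in [K-T]. Corollary H extends the Dynkin–Brylinski maximality theorem to factors of every type.

## 2. METHODS AND PRELIMINARY RESULTS

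We recover linear structure from the norm-continuous one-parameter subgroups of $G$. We then recover associative multiplication from the Lie bracket, by means of three orthogonal projections. The second step adapts ideas from Herstein's Lie theory of rings [He] and from the coordinatization of Lie algebras graded by root systems [B-M].

"Closed," for a linear space of operators, means ultraweakly closed.

**Definition C.** A *W\*-Lie algebra* is a closed self-adjoint complex linear space of bounded operators that is stable under $[X,Y]=XY-YX$. For a closed group $G$, we write $\mathcal L(G)$ for the complex span of

$$\{H=H^*: e^{itH}\in G\text{ for all real }t\}.$$

The following facts will be used.

(i) $\mathcal L(G)$ is a W\*-Lie algebra, and its self-adjoint part is the set just displayed. Indeed, that set is a real linear space stable under $i[\cdot,\cdot]$, by the Lie product and commutator formulas. Its intersection with each closed ball is convex and strong-operator closed, since exponentiation is strong-operator continuous on bounded sets. The Krein–Šmulian theorem shows that it is closed.

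(ii) A closed self-adjoint algebra $\mathcal A$ lies in $\mathcal L(G)$ if and only if $\mathcal U(\mathcal A)\subseteq G$. A unitary that normalizes $G$ normalizes $\mathcal L(G)$.

(iii) If $E$, $F$ are orthogonal projections in a Lie algebra $\mathcal L$ of operators and $\mathcal J$ is an ideal of $\mathcal L$, then $E\mathcal JF\subseteq\mathcal J$. To see this, put $Y=-[E,[F,X]]=EXF+FXE$. Then $2EXF=Y+[E,Y]$.

(iv) If $\mathcal P$ is a von Neumann algebra and $[X,\mathcal P]\subseteq\mathcal P$, then $X\in\mathcal P+\mathcal P'$, because derivations of $\mathcal P$ are inner [Sa, Theorem 4.1.6].

(v) If $H=H^*$ and $[H,[H,X]]=0$, then $[H,X]=0$, since $e^{itH}Xe^{-itH}=X+it[H,X]$ is bounded in $t$.

(vi) If $\mathcal J$ is a closed self-adjoint linear space, then $\{X\in\mathcal P:[X,\mathcal P]\subseteq\mathcal J\}$ is a von Neumann subalgebra of $\mathcal P$. This follows from the identity $[XY,T]=[X,YT]+[Y,TX]$.

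(vii) By the Dixmier approximation theorem [K-R, Theorem 8.3.5], a von Neumann algebra is the sum of its center and the closed span of its commutators.

The first lemma is a form of an argument of Herstein.

**Lemma D.** *Let $\mathcal T$ be a von Neumann subalgebra of $\mathcal P$ with $[\mathcal T,\mathcal P]\subseteq\mathcal T$. Let $Z$ be the smallest central projection of $\mathcal T$ for which $(I-Z)\mathcal T$ is abelian. Then $Z$ is central in $\mathcal P$, $Z\mathcal T=Z\mathcal P$, and $(I-Z)\mathcal T$ lies in the center of $\mathcal P$.*

*Proof.* For $X$ in $\mathcal P$ and $S,T$ in $\mathcal T$,

$$X[S,T]=[XS,T]-[X,T]S\in\mathcal T.$$

The commutators in $\mathcal T$ generate the closed ideal $Z\mathcal T$, so $\mathcal PZ\subseteq\mathcal T$. Hence $XZ=ZXZ$ for all $X$ in $\mathcal P$, and the first two assertions follow. If $H$ is self-adjoint in $(I-Z)\mathcal T$, then $[H,X]$ lies in the abelian algebra $(I-Z)\mathcal T$. By (v), $[H,X]=0$. ∎

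The next proposition is the main tool.

**Proposition E.** *Let $E_1,\dots,E_m$ be orthogonal projections with sum $I$ in a W\*-Lie algebra $\mathcal L$. For $i\ne j$, put $\mathcal L_{ij}=E_i\mathcal LE_j$. Let $\mathcal P$ be the von Neumann algebra generated by the $E_i$ and the $\mathcal L_{ij}$. Then $[\mathcal L,\mathcal P]\subseteq\mathcal P$. If $m=3$ and each $E_i$ has central carrier $I$ in $\mathcal P$, then $[\mathcal P,\mathcal P]\subseteq\mathcal L$.*

*Proof.* By (iii), $\mathcal L_{ij}$ is a closed subspace of $\mathcal L$, and $\mathcal L_{ij}^*=\mathcal L_{ji}$. Each $X$ in $\mathcal L$ is the sum of an element of $\mathcal P$ and the element $D=\sum E_iXE_i$ of $\mathcal L$. Since $[D,E_i]=0$ and $[D,\mathcal L_{ij}]\subseteq\mathcal L_{ij}$, we have $[X,\mathcal P]\subseteq\mathcal P$.

Now assume the additional hypotheses, and let $\{i,j,k\}=\{1,2,3\}$. If $X\in\mathcal L_{ij}$ and $Y\in\mathcal L_{jk}$, then $XY=[X,Y]$. Thus

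$$(*)\qquad \mathcal L_{ij}\mathcal L_{jk}\subseteq\mathcal L_{ik}.$$

Let $R_i$ and $R_j$ be the projections onto the closed spans of the ranges of the operators in $\mathcal L_{ik}$ and $\mathcal L_{jk}$, respectively. By $(*)$, the range of $R_i+R_j+E_k$ is invariant under every generator of $\mathcal P$. This projection is therefore central in $\mathcal P$. It dominates $E_k$, so it is $I$, and $R_i=E_i$.

Let $\mathcal K$ be the closed span of $\mathcal L_{ik}\mathcal L_{kj}$, a subspace of $\mathcal L_{ij}$. The operators $A$ with $A\mathcal L_{ij}\subseteq\mathcal K$ form a closed algebra. By $(*)$ it contains $\mathcal L_{ik}\mathcal L_{ik}^*$, and hence it contains $R_i=E_i$. So $\mathcal K=\mathcal L_{ij}$. Three applications of $(*)$ give

$$\mathcal L_{ij}\mathcal L_{ji}\mathcal L_{ik}\mathcal L_{kj}\subseteq\mathcal L_{ij}\mathcal L_{jk}\mathcal L_{kj}\subseteq\mathcal L_{ik}\mathcal L_{kj}\subseteq\mathcal L_{ij}.$$

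Consequently,

$$(**)\qquad \mathcal L_{ij}\mathcal L_{ji}\mathcal L_{ij}\subseteq\mathcal L_{ij}.$$

Consider a product $\mathcal L_{i_0i_1}\cdots\mathcal L_{i_{n-1}i_n}$ with $n\ge2$ and $i_0\ne i_n$. If three consecutive indices are distinct, $(*)$ shortens it. Otherwise the indices alternate, $n\geq3$, and $(**)$ shortens it. By induction, the product lies in $\mathcal L_{i_0i_n}$. It follows that $E_i\mathcal PE_j=\mathcal L_{ij}$ for $i\ne j$.

Take $X$ in $\mathcal L_{ij}$. Its commutator with an off-diagonal corner of $\mathcal P$ is a commutator of elements of $\mathcal L$. Its commutator with a diagonal corner lies in $E_i\mathcal PE_j$. So $[X,\mathcal P]\subseteq\mathcal L$. As $R_i=E_i$, the spaces $\mathcal L_{ij}$ generate $\mathcal P$, and (vi) completes the proof. ∎

Commutators may miss the center, but a closed group does not.

**Lemma F.** *Let $\mathcal P$ be a von Neumann algebra with an infinite-dimensional subfactor $\mathcal M$, and let $Z$ be a central projection of $\mathcal P$. If $G$ is a closed group and $[Z\mathcal P,Z\mathcal P]\subseteq\mathcal L(G)$, then $Z\mathcal P\subseteq\mathcal L(G)$.*

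*Proof.* Choose projections $F_n$ in $\mathcal M$ ($n\ge2$) tending strongly to $0$, with $F_n$ one of $n$ equivalent orthogonal projections of sum $I$. If $\mathcal M$ is finite, take $F_n$ of trace $1/n$. Otherwise, take $F_n$ to be the $n$th term of a sequence of orthogonal projections, each equivalent to $I$.

Let $C$ be self-adjoint and central in $Z\mathcal P$. Then $C(I-nF_n)$ is a sum of commutators in $Z\mathcal P$, so $\exp(itC(I-nF_n))\in G$. This unitary agrees with $e^{itC}$ on the range of $I-F_n$. Hence $e^{itC}\in G$. Now apply (vii). ∎

**Theorem G.** *Let $\mathcal M$ be an infinite-dimensional factor and $G$ a closed group containing $\mathcal U(\mathcal M)$. There is a largest von Neumann algebra $\mathcal P$ containing $\mathcal M$ with $\mathcal U(\mathcal P)\subseteq G$. For each $V$ in $G$ there is a projection $Z$, central in both $\mathcal P$ and $V\mathcal PV^*$, such that these two algebras coincide on the range of $Z$ and commute on the range of $I-Z$.*

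*Proof.* Apply Proposition E to $\mathcal L=\mathcal L(G)$ and three equivalent projections in $\mathcal M$ with sum $I$. Any von Neumann algebra containing $\mathcal M$ is generated by its off-diagonal corners. So every such algebra lying in $\mathcal L$ is contained in $\mathcal P$. In particular $\mathcal M\subseteq\mathcal P$, and the three projections have central carrier $I$. By Proposition E and Lemma F, $\mathcal P\subseteq\mathcal L$. This proves the first assertion.

Both $\mathcal P$ and $\mathcal P_1=V\mathcal PV^*$ are Lie ideals of $\mathcal L$, so $[\mathcal P,\mathcal P_1]\subseteq\mathcal T=\mathcal P\cap\mathcal P_1$. Lemma D applies to $\mathcal T$ in each of the two algebras, with the same $Z$, and gives $Z\mathcal P=Z\mathcal T=Z\mathcal P_1$. If $H$ is self-adjoint in $(I-Z)\mathcal P$ and $X\in\mathcal P_1$, then $[H,X]$ is in $(I-Z)\mathcal T$, which is central in $\mathcal P$. By (v), $[H,X]=0$. ∎

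For the exceptional cases of Theorem B, and only there, we need some Jordan theory. A *JW\*-triple* is a closed linear space $\mathcal V$ of operators stable under the product $XY^*T+TY^*X$. It is *reversible* if it contains

$$X_1X_2^*X_3\cdots X_{2n}^*X_{2n+1}+X_{2n+1}X_{2n}^*\cdots X_3X_2^*X_1$$

whenever all the $X_r$ are in $\mathcal V$. We use three known results.

(viii) A closed triple ideal $\mathcal K$ of $\mathcal V$ has a complementary closed ideal $\mathcal K_1$ with $\mathcal K\mathcal K_1^*=\mathcal K^*\mathcal K_1=0$ [Ho].

(ix) A JW\*-triple with no non-trivial closed ideal is reversible, unless it is isomorphic as a triple to a Hilbert space or a spin factor [B-T, Section 4]. (For Cartan factors, see also [BFT, Theorem 5.6].)

(x) The Kantor–Koecher–Tits Lie algebra of an $n$-dimensional Hilbert space is $\mathfrak{sl}_{n+1}$, graded by $\mathrm{diag}(1,0,\dots,0)-\frac1{n+1}I$. That of an $n$-dimensional spin factor, $n\geq 3$, is $\mathfrak{so}_{n+2}$, graded by an element with eigenvalues $1,0,\dots,0,-1$ [Lo].

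## 3. THE PROOFS

### Proof of Theorem A

Let $\mathcal M$ act on $\mathcal H$. The closure $\tilde G$ of $G\,(\mathcal U(\mathcal M)\otimes I)$ is a closed group that normalizes $G$. Let $\mathcal P$ be the algebra that Theorem G provides for $\tilde G$ and $\mathcal M\otimes I$. By the splitting theorem for algebras [G-K], $\mathcal P=\mathcal M\bar\otimes\mathcal R_1$ for some von Neumann subalgebra $\mathcal R_1$ of $\mathcal R$.

*The group $G$ normalizes $\mathcal P$.* Take $V$ in $G$, and $Z$ as in Theorem G. Since $Z$ is central in $\mathcal P$, we have $I-Z=I\otimes C$ for a projection $C$. Suppose $C\neq0$.

The algebra $(I-Z)V(\mathcal M\otimes I)V^*$ commutes with $\mathcal M\otimes I$ and lies in $\mathcal M\bar\otimes\mathcal R$. It is therefore $I\otimes\mathcal S$ for a factor $\mathcal S$ acting on the range of $C$. As $V$ commutes with $\mathcal M'\otimes I$, the algebras $V(\mathcal M\otimes I)V^*$ and $\mathcal M'\otimes I$ generate the type I factor $V(\mathcal B(\mathcal H)\otimes I)V^*$. This factor commutes with $I-Z$, and its restriction to the range of $I-Z$ is $\mathcal M'\bar\otimes\mathcal S$. It follows that $\mathcal M'$, and hence $\mathcal M$, is of type I, contrary to assumption. Thus $Z=I$ and $V\mathcal PV^*=\mathcal P$.

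*Existence of $\mathcal R_0$.* The space $\mathcal J=\mathcal L(G)\cap\mathcal P$ is normalized by $\mathcal U(\mathcal P)$, so $[\mathcal J,\mathcal P]\subseteq\mathcal J$. By (vi),

$$\mathcal T=\{X\in\mathcal P:[X,\mathcal P]\subseteq\mathcal J\}$$

is a von Neumann algebra, and $[\mathcal T,\mathcal P]\subseteq\mathcal J\subseteq\mathcal T$. From now on, let $Z=I\otimes Q$ be the projection that Lemma D assigns to $\mathcal T$, and put $\mathcal R_0=Q\mathcal R_1$. Since $Z\mathcal P\subseteq\mathcal T$, Lemma F gives $Z\mathcal P\subseteq\mathcal L(G)$. This is (a).

Each $V$ in $G$ normalizes $\mathcal P$, $\mathcal J$ and $\mathcal T$. So it commutes with $Z$ and normalizes $Z\mathcal P=\mathcal M\bar\otimes\mathcal R_0$. For self-adjoint $H$ in $\mathcal P$,

$$e^{itVHV^*}e^{-itH}=V\,(e^{itH}V^*e^{-itH})\in G.$$

The Lie product formula gives $VHV^*-H\in\mathcal J$. By Lemma D, $(I-Z)(VXV^*-X)$ is central in $\mathcal P$ for every $X$ in $\mathcal P$. Hence $V(I-Z)$ commutes with every commutator in $\mathcal P$. The commutators in $\mathcal M$ generate $\mathcal M$, so $V(I-Z)$ commutes with $\mathcal M\otimes I$. This is (b). If $G$ contains $\mathcal U(\mathcal M)\otimes I$, then (b) forces $Q=I$.

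*Uniqueness.* Suppose $\mathcal R_0$ satisfies (b) and $\mathcal R_2$ satisfies (a). From (b), $VXV^*-X\in\mathcal M\bar\otimes\mathcal R_0$ for $V$ in $G$ and $X$ in $\mathcal M\otimes I$. Differentiating along one-parameter subgroups of $\mathcal U(\mathcal M\bar\otimes\mathcal R_2)$, we obtain

$$[A,B]\otimes S\in\mathcal M\bar\otimes\mathcal R_0\qquad(A,B\in\mathcal M,\ S\in\mathcal R_2).$$

A slice map gives $\mathcal R_2\subseteq\mathcal R_0$. Uniqueness follows by symmetry.

*The product formula.* Assume the additional hypotheses, and let $\tau$ be the trace of $\mathcal M$. We show that every unitary $V$ in $\mathcal M\bar\otimes\mathcal R$ with the properties in (b) is $W(I\otimes Y)$, with $W$ in $\mathcal U(\mathcal M\bar\otimes\mathcal R_0)$ and $Y$ in $\mathcal U(\mathcal R)$. Replacing $\mathcal R$ by $Q\mathcal RQ$, we may assume $Q=I$.

The unitary $V$ normalizes $\mathcal M'\bar\otimes\mathcal R_0'$ and commutes with $\mathcal M'\otimes I$. So it normalizes the relative commutant $I\otimes\mathcal R_0'$, and

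$$V(I\otimes B)V^*=I\otimes\theta(B)\qquad(B\in\mathcal R_0')$$

for an automorphism $\theta$ of $\mathcal R_0'$ that fixes $\mathcal R'$ pointwise. Let $\mathcal D$ be the commutant of $\{\theta(B)\oplus B:B\in\mathcal R_0'\}$. It lies in $M_2(\mathcal R)$, so it is finite or countably decomposable. It contains the coordinate projections $E_1$, $E_2$. The operator $\begin{pmatrix}0&V\\0&0\end{pmatrix}$ commutes with $\mathcal M'\bar\otimes\mathcal D'$, so $I\otimes E_1\sim I\otimes E_2$ in $\mathcal M\bar\otimes\mathcal D$. In particular, $E_1$ and $E_2$ have central carrier $I$ in $\mathcal D$.

We claim that $E_1\sim E_2$ in $\mathcal D$. Let $C$ be a central projection of $\mathcal D$. If $CE_1$ is finite, then so are $I\otimes CE_1$, $I\otimes CE_2$ and $CE_2$, and conversely. There is therefore a central $C$ such that $C\mathcal D$ is finite, while $(I-C)E_1$ and $(I-C)E_2$ are both properly infinite or both zero.

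The last two projections are equivalent. This is trivial if $\mathcal D$ is finite, and follows from [K-R, Corollary 6.3.5] if $\mathcal D$ is countably decomposable. For every normal tracial state $\rho$ of $C\mathcal D$, applying $\tau\otimes\rho$ gives $\rho(CE_1)=\rho(CE_2)$. So $CE_1\sim CE_2$, and the claim is proved.

The claim provides a unitary $Y$ in $\mathcal R$ with $YBY^*=\theta(B)$ for $B$ in $\mathcal R_0'$. Then $V(I\otimes Y)^*$ commutes with $\mathcal M'\bar\otimes\mathcal R_0'$, so it lies in $\mathcal M\bar\otimes\mathcal R_0$. Together with (a), this gives the product formula.

*Every pair occurs.* Given $(\mathcal R_0,K)$ as in the statement, put $G_1=\mathcal U(\mathcal M\bar\otimes\mathcal R_0)(I\otimes K)$. This group is normalized by $\mathcal U(\mathcal M)\otimes I$, satisfies (a) and (b), and meets $I\otimes\mathcal R$ in $I\otimes K$. It remains to see that $G_1$ is closed.

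Its closure satisfies (b). By the factorization just proved, it suffices to show that $Y\in K$ whenever a unitary $I\otimes Y$ is a limit of elements $W_\nu(I\otimes Y_\nu)$ of $G_1$. Slicing with $\tau$, we see that $Y$ is a weak-operator limit of operators $(A_\nu+I-Q)Y_\nu$, with $A_\nu$ in the unit ball of $\mathcal R_0$. By the Russo–Dye theorem, $Y$ is in the weak-operator closed convex hull of $K$. A unitary is an extreme point of the unit ball, so Milman's theorem puts $Y$ in the weak-operator closure of $K$. As $Y$ is unitary and $K$ is closed, $Y\in K$. ∎

### Proof of Theorem B

Let $\mathcal L$ be the W\*-Lie algebra generated by the $\mathcal A_a$. Then $I\in\mathcal L\subseteq\mathcal N$. By (i) and (ii), $G$ is the closed group generated by the $e^{iH}$ with $H$ self-adjoint in $\mathcal L$.

*Step 1.* Let $E_1,\dots,E_m$, $m\ge2$, be non-zero orthogonal projections with sum $I$ in one of the $\mathcal A_a$. We show that the algebra $\mathcal P$ of Proposition E is $\mathcal N$.

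By (iv), $\mathcal L\subseteq\mathcal P+\mathcal P'$. So the center of $\mathcal P$ commutes with $\mathcal L$ and lies in $\mathcal N\cap\mathcal N'$. Thus $\mathcal P$ is a factor.

Write a projection $F$ in $\mathcal L$ as $A+B$, with $A\in\mathcal P$ and $B\in\mathcal P'$ self-adjoint. Non-zero projections in $\mathcal P$ and $\mathcal P'$ have non-zero product, so $\mathrm{sp}\,F\supseteq\mathrm{sp}\,A+\mathrm{sp}\,B$. Since $\mathrm{sp}\,F$ has at most two points, $A$ or $B$ is a scalar. Hence $F$ lies in $\mathcal P$ or in $\mathcal P'$.

The product of non-trivial projections from $\mathcal P$ and $\mathcal P'$ is a projection lying in neither. So each $\mathcal A_a$ lies wholly in $\mathcal P$ or wholly in $\mathcal P'$. The one containing $E_1$ lies in $\mathcal P$. By connectedness all of them do, and $\mathcal P=\mathcal N$.

*Step 2.* A von Neumann algebra other than $\mathbb C$, $\mathbb C^2$ and $M_2(\mathbb C)$ contains three non-zero orthogonal projections with sum $I$. If some $\mathcal A_a$ is such an algebra, Step 1 and Proposition E give $[\mathcal N,\mathcal N]\subseteq\mathcal L$. By (vii), $\mathcal L=\mathcal N$. This proves the first assertion.

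*Step 3.* In general, let $\mathcal E$ be the set of non-trivial projections in the algebras $\mathcal A_a$. For $E$ in $\mathcal E$, put $F=I-E$ and $\mathcal V=\mathcal V_E=E\mathcal LF$. For $X,Y,T$ in $\mathcal V$,

$$[[X,Y^*],T]=XY^*T+TY^*X,$$

so $\mathcal V$ is a JW\*-triple. By Step 1, $E$ and $\mathcal V$ generate $\mathcal N$. In particular, $\mathcal V\ne0$.

Let $\mathcal K$ be a non-zero closed triple ideal of $\mathcal V$, with complement $\mathcal K_1$ as in (viii). The sum of the range projections of $\mathcal K$ and $\mathcal K^*$ is central in $\mathcal N$ and annihilates $\mathcal K_1$. So this sum is $I$, and $\mathcal K=\mathcal V$. Thus $\mathcal V$ has no non-trivial closed ideal. Its range projection is $E$, so $\mathcal V$ alone generates $\mathcal N$.

*Step 4. If some $\mathcal V_E$ is reversible, then (1) or (2) holds.*

Let $\tilde{\mathcal N}$ be the von Neumann subalgebra of $\mathcal N\oplus\mathcal N^{\rm op}$ generated by $\tilde E=E\oplus F^{\rm op}$ and the operators $X\oplus(-X^{\rm op})$ with $X\in\mathcal V$. (This doubling is customary for Jordan operator algebras; compare [H-O].) The corner $\tilde E\tilde{\mathcal N}(I-\tilde E)$ is the closed span of the operators

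$$X_1X_2^*\cdots X_{2n+1}\oplus\big(-(X_{2n+1}\cdots X_2^*X_1)^{\rm op}\big).$$

Reversibility therefore gives

$$(\dagger)\qquad A,B\in E\mathcal NF,\quad A\oplus(-B^{\rm op})\in\tilde{\mathcal N}\quad\Longrightarrow\quad A+B\in\mathcal V.$$

Both coordinate maps on $\tilde{\mathcal N}$ are onto. So the kernel of the first is $0\oplus\mathcal J$ for a closed ideal $\mathcal J$ of the factor $\mathcal N^{\rm op}$.

Suppose $\mathcal J=\mathcal N^{\rm op}$. Then $\tilde{\mathcal N}=\mathcal N\oplus\mathcal N^{\rm op}$, and $(\dagger)$ gives $\mathcal V=E\mathcal NF$. The last paragraph of the proof of Proposition E shows that $[\mathcal N,\mathcal N]\subseteq\mathcal L$. So (1) holds.

Suppose $\mathcal J=0$. Then $\tilde{\mathcal N}=\{A\oplus\alpha(A)^{\rm op}:A\in\mathcal N\}$ for a normal \*-antihomomorphism $\alpha$ of $\mathcal N$ into itself. We have $\alpha(E)=F$ and $\alpha(X)=-X$ on $\mathcal V$, so $\alpha^2$ is the identity. Put $\mathcal S=\{A:\alpha(A)=-A\}$. By $(\dagger)$, $\mathcal V=\mathcal S\cap E\mathcal NF$, and therefore

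$$\mathcal S=\mathcal V+\mathcal V^*+\{A-\alpha(A):A\in E\mathcal NE\}.$$

We show that $\mathcal L=\mathcal S+\mathbb CI$, which gives (2).

Let $D$ in $\mathcal L$ commute with $E$, and let $X$ be in $\mathcal V$ or $\mathcal V^*$. Then $[D,X]\in\mathcal S$, so $-[D,X]=\alpha([D,X])=[\alpha(D),X]$. Hence $D+\alpha(D)$ is a scalar. It follows that $\mathcal L\subseteq\mathcal S+\mathbb CI$.

For the converse, let $\mathcal C$ be the closed span of $\mathcal V\mathcal V^*$. Since $[X,Y^*]=XY^*-\alpha(XY^*)$ for $X,Y$ in $\mathcal V$, it is enough to prove that $\mathcal C=E\mathcal NE$. If $U$ is unitary in $E\mathcal NE$, then $U\mathcal V\alpha(U)=\mathcal V$, so $U\mathcal CU^*=\mathcal C$. Thus $\mathcal C$ is a Lie ideal of $E\mathcal NE$. It generates $E\mathcal NE$ as a von Neumann algebra, so by (vi) it contains every commutator in $E\mathcal NE$.

If this factor is infinite, $E$ is a sum of two commutators. If it is finite, $\mathcal C$ contains the kernel of the trace, by (vii), and also a non-zero positive operator. In both cases $E\in\mathcal C$, and (vii) gives $\mathcal C=E\mathcal NE$.

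*Step 5. If no $\mathcal V_E$ is reversible, then (3) holds.*

By (ix), each $\mathcal V_E$ is a Hilbert space or a spin factor. It is the directed union of finite-dimensional subtriples $\mathcal W$ of the same kind. Let $\mathfrak k_{\mathcal W}$ be the span of $\mathcal W$, $\mathcal W^*$ and $[\mathcal W,\mathcal W^*]$.

This is a finite-dimensional self-adjoint Lie algebra, so it is reductive. It is perfect, because $\mathcal W$ is spanned by triple products. Hence it is semisimple. In particular, the span of $[\mathcal W,\mathcal W^*]$ acts faithfully on $\mathcal W\oplus\mathcal W^*$, and $\mathfrak k_{\mathcal W}$ is the Lie algebra in (x). Its skew-adjoint part integrates to a representation $\pi_{\mathcal W}$ of $SU(n+1)$ or $\mathrm{Spin}(n+2)$.

Let $H_{\mathcal W}$ be its grading element, so that $E-H_{\mathcal W}$ commutes with $\mathcal W$ and $\mathcal W^*$. The product of any two operators in $\mathcal W^*$ is $0$. So in each irreducible summand of $\pi_{\mathcal W}$, the largest and smallest eigenvalues of $H_{\mathcal W}$ differ by at most $1$.

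For $\mathfrak{sl}_{n+1}$ and highest weight $\sum m_r\omega_r$, this difference is $\sum m_r$. For $\mathfrak{so}_{n+2}$ and highest weight $(\lambda_1,\lambda_2,\dots)$, it is $2\lambda_1$. The summands are therefore those named in (3). Also, $H_{\mathcal W}$ has trace $0$ in each summand, so $\|H_{\mathcal W}\|\le1$.

Let $\mathcal I_E$ be the closed span of the $\mathfrak k_{\mathcal W}$, that is, of $\mathcal V_E$, $\mathcal V_E^*$ and $[\mathcal V_E,\mathcal V_E^*]$. It is an ideal of $\mathcal L$. If $H$ is an ultraweak cluster point of the $H_{\mathcal W}$, then $E-H$ commutes with $\mathcal V_E$ and $\mathcal V_E^*$. Hence $E\in\mathcal I_E+\mathbb CI$.

Let $E'$ be another member of $\mathcal E$. By (iii), $E'\mathcal I_E(I-E')=\mathcal I_E\cap\mathcal V_{E'}$, and this is a closed triple ideal of $\mathcal V_{E'}$. It is non-zero, because $\mathcal I_E$ is self-adjoint and generates the factor $\mathcal N$. By Step 3, $\mathcal V_{E'}\subseteq\mathcal I_E$. Thus

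$$E'\in\mathcal I_{E'}+\mathbb CI\subseteq\mathcal I_E+\mathbb CI.$$

It follows that $\mathcal L=\mathcal I_E+\mathbb CI$. By (i), $G$ is the closed group generated by $\mathbb T$ and the images of the $\pi_{\mathcal W}$, $\mathcal W\subseteq\mathcal V_E$. This is (3). ∎

We close with two consequences. The first applies to a tensor product $\mathcal M_1\bar\otimes\mathcal M_2$ of factors, and also to a factor and its commutant in $\mathcal B(\mathcal H)$.

**Corollary H.** *Let a factor $\mathcal N$ be generated by non-scalar subfactors $\mathcal M_1$ and $\mathcal M_2$, each the relative commutant of the other, with $\dim\mathcal M_1>4$. Let $G_0$ be the group of unitaries in $\mathcal N$ that preserve or interchange $\mathcal M_1$ and $\mathcal M_2$. For every $V$ in $\mathcal U(\mathcal N)\setminus G_0$, the group generated by $\mathcal U(\mathcal M_1)$, $\mathcal U(\mathcal M_2)$ and $V$ is dense in $\mathcal U(\mathcal N)$. In particular, $G_0$ is a maximal proper closed subgroup of $\mathcal U(\mathcal N)$.*

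*Proof.* By Theorem B, it suffices to show that the family $\mathcal M_1$, $\mathcal M_2$, $V\mathcal M_1V^*$, $V\mathcal M_2V^*$ is connected. A division into two commuting parts must separate the first two algebras, since they generate a factor. It must separate the last two for the same reason.

So, for some labeling $\{i,j\}=\{1,2\}$, $V\mathcal M_1V^*$ commutes with $\mathcal M_j$ and $V\mathcal M_2V^*$ commutes with $\mathcal M_i$. Taking relative commutants gives $V\mathcal M_1V^*=\mathcal M_i$ and $V\mathcal M_2V^*=\mathcal M_j$. Then $V\in G_0$, a contradiction.

The group $G_0$ is closed. If it were $\mathcal U(\mathcal N)$, every unitary, being a square, would normalize $\mathcal M_1$. We would have $[\mathcal M_1,\mathcal N]\subseteq\mathcal M_1$, contrary to Lemma D. ∎

**Corollary I.** *Let a closed group $G$ contain $\mathcal U(\mathcal A)$, where $\mathcal A$ is a von Neumann algebra with three non-zero orthogonal projections. Suppose the conjugates of $\mathcal A$ under $G$ generate a factor $\mathcal N$. Then $\mathcal N$ is generated by mutually commuting subfactors, permuted transitively by $G$, whose unitary groups lie in $G$. In particular, the normalizer of $L^\infty[0,1]$ is a maximal proper closed subgroup of the unitary group of $L^2[0,1]$.*

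*Proof.* For the first assertion, apply Theorem B to each connected component of the family of conjugates.

For the second, let $\mathcal A=L^\infty[0,1]$, and let $G$ be a closed group properly containing its normalizer. The conjugates of $\mathcal A$ generate an algebra whose commutant is a proper von Neumann subalgebra of $\mathcal A$, invariant under all automorphisms of $\mathcal A$. That commutant is $\mathbb CI$, since any two non-trivial projections in $\mathcal A$ are conjugate by an automorphism. Distinct maximal abelian algebras do not commute, so the family of conjugates is connected. By Theorem B, $G$ is the full unitary group. ∎

## REFERENCES

[ACEB] G. Aguilar, S. Cichy, J. Eisert and L. Bittel, *Full classification of Pauli Lie algebras*, arXiv:2408.00081.

[B-M] S. Berman and R. Moody, *Lie algebras graded by finite root systems and the intersection matrix algebras of Slodowy*, Invent. Math. **108** (1992), 323–347.

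[B-B] J.-L. Brylinski and R. Brylinski, *Universal quantum gates*, arXiv:quant-ph/0108062.

[BFT] L. Bunce, B. Feely and R. Timoney, *Operator space structure of JC\*-triples and TROs, I*, arXiv:1007.1085.

[B-T] L. Bunce and R. Timoney, *Universally reversible JC\*-triples and operator spaces*, arXiv:1209.6067.

[C-M] L. Cui and M. Ma, *Tensor products of maximal injective subalgebras in separable type $\mathrm{II}_1$ factors*, arXiv:2612.12866.

[Dy] E. Dynkin, *Maximal subgroups of the classical groups*, Trudy Moskov. Mat. Obšč. **1** (1952), 39–166.

[Ge] L. Ge, *A splitting property for subalgebras of tensor products*, Bull. Amer. Math. Soc. (N.S.) **32** (1995), 57–60.

[G-K] L. Ge and R. Kadison, *On tensor products of von Neumann algebras*, Invent. Math. **123** (1996), 453–466.

[H-O] H. Hanche-Olsen, *On the structure and tensor products of JC-algebras*, Canad. J. Math. **35** (1983), 1059–1074.

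[He] I. Herstein, *Topics in ring theory*, University of Chicago Press, Chicago, 1969.

[Ho] G. Horn, *Characterization of the predual and ideal structure of a JBW\*-triple*, Math. Scand. **61** (1987), 117–133.

[Ka] R. Kadison, *Infinite unitary groups*, Trans. Amer. Math. Soc. **72** (1952), 386–399.

[K-R] R. Kadison and J. Ringrose, *Fundamentals of the theory of operator algebras* II, Academic Press, Orlando, 1986.

[K-T] J. Kittrell and T. Tsankov, *Topological properties of full groups*, Ergodic Theory Dynam. Systems **30** (2010), 525–545.

[Lo] O. Loos, *Bounded symmetric domains and Jordan pairs*, Lecture notes, University of California, Irvine, 1977.

[Sa] S. Sakai, *C\*-algebras and W\*-algebras*, Springer, Berlin, 1971.

[S-Z] Ş. Strătilă and L. Zsidó, *The commutation theorem for tensor products over von Neumann algebras*, J. Funct. Anal. **165** (1999), 293–346.
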